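\documentclass[12pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\begin{document}

\title[Complex spherical waves and cavities in a slab]{Complex spherical waves and cavities in a slab: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity in an infinite conducting slab can be located by applying \emph{complex spherical waves} as boundary voltages. By a theorem of Salo and Wang, the resulting energy gap decays exponentially, grows exponentially, or stays between two powers of the small parameter, according as the probing sphere misses, cuts, or touches the cavity. The same is true when the voltages are cut off to a bounded set.

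We give a short self-contained proof for $C^2$ conductivities in every dimension. The waves come from one Fourier multiplier, the three cases from one two-sided inequality, and the localization from Dirichlet's principle. We also control the remainder of the wave near the point of contact. The lower bound in the touching case needs this step, which the original argument omits.
\end{abstract}

\maketitle

\section{Introduction}

Exponentially growing solutions entered the inverse conductivity problem through the work of Calder\'on \cite{ca} and of Sylvester and Uhlmann \cite{su}. Ikehata's enclosure method \cite{ik1} uses them to find the convex hull of an embedded object by moving a hyperplane towards it.

With a logarithmic phase the hyperplanes become spheres. Such solutions were obtained from Carleman estimates in \cite{ksju} and \cite{dksu}. They were obtained from hyperbolic geometry in \cite{iinsu}, where they were named complex spherical waves and used to detect inclusions from local data. For elastic bodies see \cite{uw}, and for a survey see \cite{wz}.

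The infinite slab was treated by Ikehata \cite{ik2}, who approximated exponentials by harmonic functions of finite energy. Salo and Wang \cite{sw} observed that complex spherical waves already have finite energy in a slab. Their results \cite[Theorems 4.1 and 4.2]{sw} are the subject of this paper. They construct the waves from a quoted Carleman estimate and the Hahn--Banach theorem. Derivatives are then recovered by a global $H^2$ argument and a local semiclassical elliptic estimate. The three positions of the sphere are analyzed separately, and the data are localized by a commutator estimate and a polarization argument.

Here we keep the phase and the amplitude of \cite{sw}, and obtain the remainder by dividing by the symbol of the Laplacian in logarithmic polar coordinates. This bounds the remainder and its gradient at once, in the whole half space, so neither duality nor elliptic regularity is needed. The resulting decay estimate gives all the upper bounds and, with Dirichlet's principle, the localization. The symbol computation is the classical one behind Carleman estimates with power weights, as in \cite{re}. Direct Fourier constructions of this kind are due to H\"ahner \cite{ha} on a torus and to Kenig, Salo and Uhlmann \cite{ksau} on a cylinder. The latter is the closest to ours.

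One point needs an argument that is not in \cite{sw}. When the sphere touches the cavity, the lower bound $ch^{n-2}$ for the energy gap is computed there from the leading term of the wave. The estimates of \cite{sw} bound the contribution of the remainder only by $O(1)$, so they do not exclude cancellation near the point of contact. For $n\le4$ our multiplier estimate excludes it in a few lines. For $n\ge5$ we use the fact that the remainder is not unique and choose it, independently of the cavity, by a minimization. The idea that an extremal choice makes many quantities large at once comes from Bang \cite{bang} and Nazarov \cite{na}. Its use with subharmonic functions comes from the complex plank problem \cite{ball}, \cite{om}.

Section~2 contains the multiplier estimate. The waves are constructed and estimated in Section~3, and Section~4 applies them to the slab.

\section{A Fourier multiplier estimate}

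Let $n\ge2$ and $U=\R^n\setminus\{0\}$. For $\mu\in\N+\frac12$ and $W\subset U$ we define two Hilbert norms by
\begin{align*}
\|u\|_W^2&=\int_W|x|^{2\mu-n}|u|^2\,dx,\\
N_W(u)^2&=\|u\|_W^2+\|(x\cdot\nabla+\mu)u\|_W^2+\mu^{-2}\big\||x|\nabla u\big\|_W^2 .
\end{align*}
Write $x=e^s\omega$ with $\omega\in\Sph$, and put $\tilde u=e^{\mu s}u$. The three terms of $N_W(u)^2$ are then the integrals, with respect to $ds\,d\omega$, of
$$|\tilde u|^2,\qquad|\dd_s\tilde u|^2,\qquad\mu^{-2}\big(|(\dd_s-\mu)\tilde u|^2+|\nabla_\omega\tilde u|^2\big).$$

\begin{prp}\label{solve}
Let $q\in L^\infty(\R^n)$ have compact support. For large $\mu\in\N+\frac12$ there is a linear operator $G$ such that
$$(\Delta-q)Gf=f\quad\text{in } U,\qquad N_U(Gf)\le C\mu^{-1}\big\||x|^2f\big\|_U$$
whenever the last norm is finite. The constant $C$ depends only on $n$.
\end{prp}

\begin{proof}
The equation $\Delta u=f$ reads
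$$\big((\dd_s-\mu)^2+(n-2)(\dd_s-\mu)+\Delta_\omega\big)\tilde u=e^{2s}\tilde f.$$
Take the Fourier transform in $s$ and expand in spherical harmonics. In degree $k$ we have $\Delta_\omega=-k(k+n-2)$, so the operator becomes multiplication by
$$m=(i\xi-\mu-k)(i\xi-\mu+k+n-2).$$
Since $\mu$ is a half-integer,
$$|m|\ge(\mu+k)\big(\xi^2+\tfrac14\big)^{1/2}\ge\frac\mu3\Big(1+|\xi|+\frac k\mu\Big).$$
By Plancherel's theorem, division by $m$ defines an operator $G_0$ with the stated properties for $q=0$. For general $q$ we have $N_U(G_0qu)\le\frac12N_U(u)$ when $\mu$ is large, and we take $G=\sum_{j\ge0}(G_0q)^jG_0$.
\end{proof}

\section{Complex spherical waves in a half space}

Let $\Pi=\{x\in\R^n:x_n<d\}$ with $d<0$. Let $\gamma\in C^2(\overline\Pi)$ be positive and equal to $1$ outside a bounded set. Put $q=\Delta\sqrt\gamma/\sqrt\gamma$ in $\Pi$ and $q=0$ elsewhere. Then $v=\gamma^{-1/2}w$ solves $L_\gamma v:=\nabla\cdot(\gamma\nabla v)=0$ in $\Pi$ exactly when
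\begin{equation}\label{schr}
(\Delta-q)w=0\quad\text{in }\Pi.
\end{equation}
Fix $\sigma>0$. For small $h>0$ let $\tau=1/h$, and let $\mu$ be the half-integer with
$$1+\sigma<\tau-\mu\le2+\sigma .$$
We abbreviate $\|\cdot\|=\|\cdot\|_\Pi$ and $N=N_\Pi$, and write $B_R=\{|x|<R\}$. The positive constants $c,C$ never depend on $h$.

Write $x=(x_1,x')$ and $\rho=|x'|$, so that $\rho>|d|$ in $\Pi$. Let $z=x_1+i\rho=|x|e^{i\psi}$, where $\psi$ is the angle between $x$ and $e_1$. The leading term used in \cite{sw} is
$$w_0=z^{-\tau}a,\qquad a=(2i\rho)^{(2-n)/2}.$$
On functions of $(x_1,\rho)$ the Laplacian is $\dd_1^2+\dd_\rho^2+(n-2)\rho^{-1}\dd_\rho$. As $z^{-\tau}$ is holomorphic in $z$, this gives
$$\Delta w_0=\kappa\rho^{-2}w_0,\qquad\kappa=\tfrac14(n-2)(4-n).$$

By a \emph{complex spherical wave} we mean a family $v=\gamma^{-1/2}w$, defined for small $h$, such that $w$ solves \eqref{schr} and
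\begin{equation}\label{wave}
N(w-w_0)\le Ch.
\end{equation}
With $r=z^\tau(w-w_0)$ we then have
$$v=\gamma^{-1/2}|x|^{-1/h}e^{-i\psi/h}(a+r).$$
Since $\mu\ge\tau-2-\sigma$ and $|\nabla z^\tau|\le2\tau|x|^{\tau-1}$, it follows from \eqref{wave} that
\begin{equation}\label{rem}
\big\||x|^{-\frac n2-2-\sigma}r\big\|_{L^2(\Pi)}\le Ch,\qquad\|r\|_{L^2(K)}+h\|\nabla r\|_{L^2(K)}\le C_Kh
\end{equation}
for bounded $K\subset\Pi$. These are the form and the remainder estimates of the waves in \cite{sw}.

\begin{lma}\label{upper}
Complex spherical waves exist. Each of them satisfies, for every $R>0$,
\begin{equation}\label{decay}
\int_{\Pi\setminus B_R}\big(|v|^2+|\nabla v|^2\big)\,dx\le C_R\,h^{-1}R^{-2/h}.
\end{equation}
In particular $v\in H^1(\Pi)$.
\end{lma}

\begin{proof}
Let $f=(q-\kappa\rho^{-2})w_0$ in $\Pi$ and $f=0$ elsewhere. Then $\||x|^2f\|\le C$. For the term with $q$ this holds because $q$ has compact support. The other term vanishes if $n=2$, and for $n\ge3$ its squared norm is at most
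$$C\int_\Pi|x|^{2-n-2\sigma}\rho^{-n-2}\,dx\le C\int_\R\frac{dx_1}{(1+|x_1|)^{1+2\sigma}}\int_{|x'|>|d|}\frac{dx'}{|x'|^{n+2}}<\infty.$$
By Proposition~\ref{solve}, $w=w_0+Gf$ satisfies \eqref{schr} and \eqref{wave}.

It suffices to prove \eqref{decay} for $w_0$ and $w-w_0$ in place of $v$. For $w_0$ we use
$$|w_0|+|\nabla w_0|\le Ch^{-1}|x|^{-\tau},\qquad\int_{|x|>R}|x|^{-2\tau}dx=\frac{CR^{n-2\tau}}{2\tau-n}.$$
For $w-w_0$ we use that $|x|^{2\mu-n}\ge c_RR^{2\tau}$ outside $B_R$. This bounds the integral by $C_RR^{-2\tau}\mu^2N(w-w_0)^2\le C_RR^{-2\tau}$.
\end{proof}

We turn to the lower bound.

\begin{prp}\label{lower}
There is a complex spherical wave $v$ such that, for every open ball $B$ with $\bar B\subset\Pi$,
\begin{equation}\label{low}
\int_B|\nabla v|^2\,dx\ge c_B\,h^{n-2}\dist(0,B)^{-2/h}\qquad(0<h<h_B).
\end{equation}
If $n\le4$, every complex spherical wave has this property.
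\end{prp}

\begin{proof}
Fix a maximal $2\sqrt h$-separated set $\Theta\subset\Sph$. A \emph{cell} is a subset of $\Pi$ of the form
$$\big\{x\in U:\ jh<|x|<(j+1)h,\ \big|x/|x|-\theta\big|<\sqrt h\big\},\qquad j\in\N,\ \theta\in\Theta .$$
The cells are disjoint and do not depend on $B$.

Let $B$ have radius $\eta$ and center $(R+\eta)e$, where $|e|=1$ and $R=\dist(0,B)$. Put $M=9(R+\eta)^2/\eta$. A point $x=(R+\ell)\omega$ with $Mh\le\ell\le\eta$ and $|\omega-e|<3\sqrt h$ lies in $B$, because
$$|x-(R+\eta)e|^2=(\eta-\ell)^2+(R+\ell)(R+\eta)|\omega-e|^2<\eta(\eta-\ell)+\eta Mh\le\eta^2 .$$
So for small $h$ the ball $B$ contains a cell $Q$ on which $|x|<R+(M+2)h$. Its volume is comparable to
$$V=h^{(n+1)/2}.$$
Constants in estimates involving $Q$ may depend on $B$.

We shall use only the radial derivative of $v$. Define
$$Tu=-h\gamma^{1/2}x\cdot\nabla(\gamma^{-1/2}u)=\big(h\mu+\tfrac h2x\cdot\nabla\log\gamma\big)u-h(x\cdot\nabla+\mu)u .$$
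The first bracket is $1+O(h)$ uniformly in $\Pi$, and $w_0$ is homogeneous of degree $-\mu+O(1)$. Hence
\begin{equation}\label{T}
\|Tu-u\|\le ChN(u),\qquad\|Tw_0\|_Q\ge\tfrac12\|w_0\|_Q\ge cV^{1/2}.
\end{equation}
On $Q$ we have $|x|^{2\mu-n}\le CR^{2/h}$, so the integral in \eqref{low} is at least $ch^{-2}R^{-2/h}\|Tw\|_Q^2$. It is therefore enough to show that
\begin{equation}\label{goal}
\|Tw\|_Q^2\ge ch^n .
\end{equation}

\medskip\noindent{\bf The case $n\le4$.}
Let $u=w-w_0$. The outward ray from a point of $\Pi$ stays in $\Pi$, and along it
$$|\tilde u(s,\omega)|^2\le\int_s^\infty\big(|\tilde u|^2+|\dd_s\tilde u|^2\big)\,ds'.$$
As $Q$ has width $O(h)$ in $s$, integration over $Q$ gives $\|u\|_Q^2\le ChN(u)^2\le Ch^3$. By \eqref{T}, $\|Tu\|_Q\le Ch^{3/2}=o(V^{1/2})$. Thus $\|Tw\|_Q^2\ge cV\ge ch^n$.

\medskip\noindent{\bf The case $n\ge5$.}
For $A,g\ge0$ let
$$\Phi(A,g)=g^2-4A^{3/2}g^{1/2}+3A^2=(\sqrt g-\sqrt A)^2(g+2\sqrt{gA}+3A),$$
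so that $0\le\Phi(A,g)\le3(g-A)^2$. For solutions $w$ of \eqref{schr} put
$$J(w)=N(w-w_0)^2+\sum_{\text{cells }P}\Phi\big(\|Tw_0\|_P,\|Tw\|_P\big).$$
Since the cells are disjoint, \eqref{T} gives
$$N(w-w_0)^2\le J(w)\le CN(w-w_0)^2,$$
and so $\inf J\le Ch^2$ by Lemma~\ref{upper}. Choose $w$ with $J(w)\le\inf J+h^n$. This $w$ satisfies \eqref{wave} and does not depend on $B$.

Let $u$ solve \eqref{schr} with $N(u)<\infty$. We average $J(w+\lambda u)$ over the circle $|\lambda|=1$. For vectors $F,F'$ in a Hilbert space, the mean of $\|F+\lambda F'\|^2$ is $\|F\|^2+\|F'\|^2$. The continuous function $\lambda\mapsto\|F+\lambda F'\|^{1/2}$ is subharmonic, being the supremum of $|\lb F+\lambda F',X\rb|^{1/2}$ over unit vectors $X$. Its mean is thus at least $\|F\|^{1/2}$. The mean is also at least $\|F'\|^{1/2}$, since $\|F+\lambda F'\|=\|F'+\bar\lambda F\|$ on the circle. Take $F=Tw$ and $F'=Tu$, and use the second bound on $Q$ and the first on all other cells. We get
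$$\inf J\le J(w)+N(u)^2+\|Tu\|^2-4\|Tw_0\|_Q^{3/2}\big(\|Tu\|_Q^{1/2}-\|Tw\|_Q^{1/2}\big).$$
By \eqref{T} and the choice of $w$, this yields
\begin{equation}\label{comp}
\|Tw\|_Q^{1/2}\ge\|Tu\|_Q^{1/2}-CV^{-3/4}\big(N(u)^2+h^n\big).
\end{equation}

We test \eqref{comp} with a solution concentrated near a two-dimensional plane through $Q$. Let $\theta\in\Theta$ be the direction of $Q$, and let $\zeta=\theta+i\theta'$ with $\theta'$ a unit vector orthogonal to $\theta$. Let $k$ be the integer with $\tau\le k+n-2<\tau+1$. The function
$$b(x)=|x|^{2-n-2k}(\zeta\cdot x)^k$$
is harmonic in $U$, being the Kelvin transform of a harmonic polynomial. It is homogeneous of a degree between $-\mu-3-\sigma$ and $-\mu-1$. On $Q$ we have $|\zeta\cdot\omega|^k\ge(1-h/2)^k\ge\frac12$, so $\|b\|_Q\ge cV^{1/2}$. Moreover
$$|b|+h|x||\nabla b|\le C|x|^{2-n-k}|\zeta\cdot\omega|^{k-1}.$$
Here $|\zeta\cdot\omega|^2=1-|y|^2$, where $y\in\R^{n-2}$ is the component of $\omega$ orthogonal to $\theta$ and $\theta'$. The image of $d\omega$ under $\omega\mapsto y$ is $2\pi\,dy$ on the unit ball. Hence
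$$N(b)^2\le C\int_{|y|<1}(1-|y|^2)^{k-1}dy\le Ch^{(n-2)/2}=Ch^{-3/2}V .$$

The function $b_1=b+G(qb)$ solves \eqref{schr}, and $N(b_1-b)\le ChN(b)$. By \eqref{T},
$$\|Tb_1-b\|\le ChN(b)\le Ch^{1/4}V^{1/2},$$
so $\|Tb_1\|_Q\ge cV^{1/2}$ for small $h$. Taking $u=\eps hb_1$ in \eqref{comp}, we obtain
$$\|Tw\|_Q^{1/2}\ge\big(c\eps^{1/2}-C\eps^2-Ch^{(n-2)/2}\big)h^{1/2}V^{1/4}.$$
Fix $\eps>0$ small. For small $h$ it follows that $\|Tw\|_Q^2\ge ch^2V=ch^{(n+5)/2}$, which gives \eqref{goal} because $n\ge5$.
\end{proof}

\begin{rem}
For $n\le4$, \eqref{low} holds even if the solution $w$ is only known to satisfy \eqref{rem} on compact subsets of $\Pi$, as the one in \cite{sw} does. Indeed, let $u=\chi(w-w_0)$, where $\chi\in C_c^\infty(\Pi)$ equals $1$ on $B$. Then $\||x|^2\Delta u\|\le C$ by the product rule, and $u=G_0\Delta u$ since $m\ne0$. So $N(u)\le Ch$, which is all that the proof used.
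\end{rem}

\section{Detecting a cavity in a slab}

Let $\Omega=\{x\in\R^n:d_1<x_n<d_2\}$. The cavity $D$ is a bounded domain with $C^2$ boundary such that $\bar D\subset\Omega$ and $\Omega'=\Omega\setminus\bar D$ is connected. We probe from a point $p\notin\overline\Omega$. After a translation, and a reflection if necessary, we may assume that $p=0$ and $d_2<d<0$. The known conductivity $\gamma$ is as in Section~3.

For $f\in H^{1/2}(\dd\Omega)$ let $u_0\in H^1(\Omega)$ and $u\in H^1(\Omega')$ be the weak solutions of
$$\begin{cases}L_\gamma u_0=0&\text{in }\Omega,\\ u_0=f&\text{on }\dd\Omega,\end{cases}\qquad\qquad
\begin{cases}L_\gamma u=0&\text{in }\Omega',\\ \gamma\dd_\nu u=0&\text{on }\dd D,\\ u=f&\text{on }\dd\Omega.\end{cases}$$
They exist and are unique by the Lax--Milgram theorem, since Poincar\'e's inequality holds in $\Omega$ and in $\Omega'$ for functions vanishing on $\dd\Omega$. (Inside a large vertical cylinder containing $\bar D$ this is the usual inequality on a bounded Lipschitz domain. Outside it, integrate along vertical segments.)

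The Dirichlet-to-Neumann maps are $\Lambda_0f=\gamma\dd_\nu u_0|_{\dd\Omega}$ and $\Lambda_Df=\gamma\dd_\nu u|_{\dd\Omega}$, and the energy gap of $f$ is
$$E(f)=\lb(\Lambda_0-\Lambda_D)\bar f,f\rb=\int_\Omega\gamma|\nabla u_0|^2dx-\int_{\Omega'}\gamma|\nabla u|^2dx.$$
We need the usual energy inequality of the enclosure method (compare \cite{ik1}, \cite{sw}), in the form
\begin{equation}\label{gap}
c\|\nabla u_0\|_{L^2(D)}^2\le E(f)\le C\|\nabla u_0\|_{L^2(D)}^2,
\end{equation}
with constants independent of $f$.

\begin{proof}[Proof of \eqref{gap}]
The function $g=u_0-u$ vanishes on $\dd\Omega$, so $\int_{\Omega'}\gamma\nabla u\cdot\nabla\bar g\,dx=0$. Therefore
$$E(f)=\int_D\gamma|\nabla u_0|^2dx+\int_{\Omega'}\gamma|\nabla g|^2dx,$$
which gives the lower bound. By the Sobolev extension theorem and Poincar\'e's inequality, $g$ extends to an element of $H^1_0(\Omega)$ with $\|\nabla g\|_{L^2(D)}\le C\|\nabla g\|_{L^2(\Omega')}$. Testing the equation for $u_0$ with $\bar g$, we find
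$$\int_{\Omega'}\gamma|\nabla g|^2dx=\int_{\Omega'}\gamma\nabla u_0\cdot\nabla\bar g\,dx=-\int_D\gamma\nabla u_0\cdot\nabla\bar g\,dx.$$
Hence $\|\nabla g\|_{L^2(\Omega')}\le C\|\nabla u_0\|_{L^2(D)}$, and the upper bound follows.
\end{proof}

Let $v$ be the wave of Proposition~\ref{lower}, which is independent of $D$. For $t>0$ put
$$v_t=t^{1/h}v=\gamma^{-1/2}\Big(\frac t{|x-p|}\Big)^{1/h}e^{-i\psi/h}(a+r),\qquad E_t(h)=E(v_t|_{\dd\Omega}).$$

\begin{thm}\label{full}
Let $d_0=\dist(p,D)$. For all $t>0$ and all sufficiently small $h>0$,
\begin{equation}\label{main}
c\,h^{n-2}(t/d_0)^{2/h}\le E_t(h)\le Ch^{-1}(t/d_0)^{2/h}.
\end{equation}
Consequently:

\noindent{\rm(i)} for $t<d_0$ there is $\alpha<1$ with $E_t(h)\le C\alpha^{1/h}$;

\noindent{\rm(ii)} for $t>d_0$ there is $\beta>1$ with $E_t(h)\ge c\beta^{1/h}$;

\noindent{\rm(iii)} for $t=d_0$, and in particular when $\bar D\cap\overline{B_t(p)}$ is a single point, $ch^{n-2}\le E_t(h)\le Ch^{-1}$.
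\end{thm}

\begin{proof}
By \eqref{gap}, $E_t(h)$ is comparable to $t^{2/h}\|\nabla v\|_{L^2(D)}^2$. Since $D\subset\Pi\setminus B_{d_0}$, the upper bound follows from \eqref{decay}. Since $\dd D$ is $C^2$, a point of $\bar D$ nearest to $p$ lies on the boundary of a ball $B\subset D$. Then $\dist(p,B)=d_0$, and the lower bound follows from \eqref{low}.
\end{proof}

To work with measurements on a bounded set, fix $\delta>0$ and a smooth function $\phi$ that equals $1$ on $B_{t+\delta/2}(p)$ and vanishes outside $B_{t+\delta}(p)$. Put
$$E_{\delta,t}(h)=E(\phi v_t|_{\dd\Omega}).$$

\begin{thm}\label{local}
Conclusions {\rm(i)--(iii)} remain true with $E_{\delta,t}(h)$ in place of $E_t(h)$. So does \eqref{main} for each $t\ge d_0$.
\end{thm}

\begin{proof}
Let $u_0$ be the solution in $\Omega$ with boundary values $\phi v_t$. Then $v_t-u_0$ is the solution with boundary values $(1-\phi)v_t$, and it minimizes $\int_\Omega\gamma|\nabla\,\cdot\,|^2dx$ among functions with these boundary values. By \eqref{decay},
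$$\|\nabla(v_t-u_0)\|_{L^2(\Omega)}^2\le C\big\|\nabla\big((1-\phi)v_t\big)\big\|_{L^2(\Omega)}^2\le\frac Ch\Big(\frac t{t+\delta/2}\Big)^{2/h}.$$
So $\|\nabla u_0\|_{L^2(D)}$ and $\|\nabla v_t\|_{L^2(D)}$ differ by an exponentially small amount. By \eqref{gap} they are comparable to $E_{\delta,t}(h)^{1/2}$ and $E_t(h)^{1/2}$ respectively. If $t<d_0$, both are therefore exponentially small. If $t\ge d_0$, the difference is negligible against the lower bound in \eqref{main}.
\end{proof}

The two-sided estimate leads to the following reconstruction procedure.

\medskip
Step 1. For a point $p$ outside $\overline\Omega$, construct $v$ from the known conductivity.

\smallskip
Step 2. Choose $t$ and $\delta$, apply the voltages $\phi v_t$, and record the currents on $\dd\Omega\cap B_{t+\delta}(p)$. These determine $L=\limsup_{h\to0}E_{\delta,t}(h)^{h/2}$.

\smallskip
Step 3. If $L<1$, the ball $\overline{B_t(p)}$ misses $\bar D$, and one returns to Step 2 with a larger $t$. If $L\ge1$, then $\dist(p,D)=t/L$.

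\end{document}
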